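# Fracton Superconductivity in Quasicrystals — Two-Sided Bounds on $T_c$ from a Three-Term Recursion

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Fractons give an Eliashberg function that is flat over several decades, where interpolation formulas for $T_c$ are uncontrolled. We prove that, for any vibrational spectrum and any Coulomb parameter $\mu^*$, the linearized Eliashberg problem lies between two three-term recursions. For $\mu^*=0$ one recursion fixes $T_c$ within a factor $\sqrt{3/2}$, uniformly in the spectrum and the coupling. For fractons with $\mu^*>0$ we obtain closed-form bounds and the exact weak-coupling law, prefactor included. In the fracton model of AlPdMn, the earlier estimate of 0.23–17.2 K is replaced by the proven range 0.45–6.1 K.

PACS numbers: 61.44.+p, 74.20.-z, 61.43.Hv, 74.25.Kc

---

Quasicrystals$^{1}$ are ordered without being periodic, and some of them are now known to superconduct.$^{2}$ Their hierarchical structure suggests that their vibrations may resemble fractons,$^{3}$ the modes of a fractal network. Moulopoulos and Cyrot-Lackmann$^{4}$ showed that percolation exponents then lead to a flat Eliashberg function,

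$$2\alpha^2F(\omega)=g\quad(\omega_c<\omega<\omega_F),\qquad \lambda=g\ln(\omega_F/\omega_c).\tag{1}$$

They fitted its parameters to the resistivity of AlPdMn and used Kresin's formula$^{5}$ to estimate $0.23\ {\rm K}<T_c<17.2\ {\rm K}$. In that fit the spectrum spans almost five decades and $\mu^*=0.816$. The error of an interpolation formula under these conditions is unknown.

Rigorous work on $T_c$ has advanced recently. For $\mu^*=0$, Kiessling, Altshuler and Yuzbashyan$^{6}$ gave a variational characterization and a convergent sequence of lower bounds, each of which vanishes below a finite coupling. Bounds for power-law interactions were sharpened in Ref. 7. Kondratev$^{8}$ and Rens$^{9}$ proved uniqueness of $T_c$ at $\mu^*=0$ and the sharp ceiling $0.1827\ldots(\lambda\langle\omega^2\rangle)^{1/2}$, and Rens added further moment ceilings. These ceilings remain valid for $\mu^*>0$, but they do not depend on $\mu^*$, and they exceed $T_c$ by an unbounded factor at weak coupling. Two-sided ranges at fixed moments have been explored numerically.$^{10}$

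A separate line of work replaces the gap equation by a differential equation, in what is called the local approximation.$^{11}$ For a logarithmic interaction, such as (1) produces, it gives Son's law$^{12}$ $\ln T_c\propto-g^{-1/2}$. This pairing is known to survive a short-range repulsion,$^{12,13}$ and without repulsion its self-energy correction has been derived by formal expansion.$^{14}$ We borrow the idea of the local approximation, and show that a particular discrete version of it gives *inequalities* that hold at every coupling.

In this Letter: 1) we enclose the Eliashberg problem, with any spectrum and any $\mu^*$, between two recursions; 2) we show that for $\mu^*=0$ this determines $T_c$ to about $\pm10\%$, which to our knowledge is the first error bound uniform in spectrum and coupling; and 3) we bound $T_c$ in closed form for the spectrum (1), and deduce its weak-coupling law and the range for AlPdMn.

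We set $\hbar=k_B=1$ and write $\mu=\mu^*\ge0$. Let $\alpha^2F\ge0$ have bounded support and finite $\lambda$; sharp lines are allowed. Define

$$\lambda(\nu)=\int\frac{2\omega\,\alpha^2F(\omega)}{\omega^2+\nu^2}\,d\omega,\qquad \lambda_k=\lambda(2\pi Tk).$$

The repulsion acts on the lowest $N$ positive Matsubara frequencies and their negatives, where $N$ may depend on $T$. For an even gap function $\Delta_n$ put $\theta_n=\Delta_n/(2n+1)$ and $S_k=\sum_{0\le n<k}\theta_n$. The linearized Eliashberg equation is the stationarity condition of$^{6,9}$

$$Q=\sum_{n\ge0}\Big(2n+1+\lambda_0+2\sum_{k=1}^n\lambda_k\Big)\theta_n^2-\sum_{n,m\ge0}(\lambda_{|n-m|}+\lambda_{n+m+1})\theta_n\theta_m+2\mu S_N^2.\tag{2}$$

The largest eigenvalue of the pairing kernel exceeds one exactly when $Q(\theta)<0$ for some finitely supported $\theta$. We call such a temperature unstable. $T_c$ is the supremum of the unstable temperatures, or zero if there are none.

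We compare $Q$ with the forms

$$Q_z=\sum_{n\ge0}d_n\theta_n^2-\sum_{k\ge1}v_kS_k^2\qquad(z\ge1),\tag{3}$$

$$d_n=(2n+1)z+(n+1)\lambda_n+n\lambda_{n+1},\qquad v_k=\lambda_{k-1}-\lambda_{k+1}-2\mu\,\delta_{kN}.$$

Their stationarity condition is the recursion

$$\theta_0=1,\qquad d_n\theta_n=d_{n-1}\theta_{n-1}-v_nS_n.\tag{4}$$

In the variables $S_1,S_2,\dots$ the form (3) is tridiagonal with nonzero off-diagonal entries. Its $k$th leading minor is $d_1\cdots d_kS_{k+1}$, with $S$ taken from (4). An eventually constant $S$ can be brought to zero at arbitrarily small cost, because $\sum1/d_n=\infty$ and $\sum|v_k|<\infty$. Sylvester's criterion therefore shows that $Q_z\ge0$ if and only if (4) keeps every $S_k$ positive. Let $T(z)$ be the supremum of the temperatures at which it fails to do so.

Our first result is the following. *Suppose that either $\nu^2\lambda''(\nu)\le\sigma$ for all $\nu$, or $2\alpha^2F(\omega)\le\sigma$ for all $\omega$. Then, for every $\mu$,*

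$$Q_1\le Q\le Q_{1+\sigma},\qquad\text{and hence}\qquad T(1+\sigma)\le T_c\le T(1).\tag{5}$$

The first condition always holds with $\sigma=\lambda$. For the spectrum (1) the second holds with $\sigma=g$, however large $\lambda$ is.

To prove (5), view $Q$ and $Q_1$ as matrices in $\theta$ and omit their common Coulomb term. For $m<n$ the entry of $Q_1$ is $-\lambda_n-\lambda_{n+1}$. Row $n$ of either matrix sums to $2n+1-2\sum_{k>n}\lambda_k$. Their difference thus has zero row sums, and so

$$E\equiv Q-Q_1=\sum_{m<n}R_{nm}(\theta_m-\theta_n)^2,\qquad R_{nm}=\lambda_{n-m}-\lambda_n-\lambda_{n+1}+\lambda_{n+m+1}.\tag{6}$$

The $R_{nm}$ can have either sign. We therefore pass to the decrements $c_a=\theta_{a-1}-\theta_a$. Then $E=\sum_{a,b\ge1}E_{ab}c_ac_b$, where for $a\le b$ telescoping gives

$$E_{ab}=\sum_{m<a}\sum_{n\ge b}R_{nm}=\sum_{j=1}^{a-1}(a-j)(\lambda_{b-j}-\lambda_{b+j}).\tag{7}$$

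Since $E$ is linear in the spectrum, it suffices to prove $E\ge0$ for a single line, $\lambda_k=1/(s^2+k^2)$. In that case $\lambda_{b-j}-\lambda_{b+j}=4bj\lambda_{b-j}\lambda_{b+j}$, so that

$$\frac{E_{ab}}{ab}=\sum_{j\ge1}4j\Big(1-\frac ja\Big)_+\lambda_{b-j}\lambda_{b+j}\qquad(a\le b).$$

The $j$th term is supported on $a,b>j$. There it is a positive increasing function of $\min(a,b)$ times a positive decreasing function of $\max(a,b)$. Any such kernel is a positive superposition of products $\mathbf 1_I(a)\mathbf 1_I(b)$ over intervals $I$, and is therefore positive semidefinite. This proves $Q\ge Q_1$.

For the other inequality, measure frequencies in units of $2\pi T$ and write

$$R_{nm}=\int_0^m\!ds\int_0^{m+1}\!ds'\,\lambda''(n-m+s+s').$$

If $\nu^2\lambda''\le\sigma$, then $E\le\sigma E^{\log}$, where $E^{\log}$ is the form (6) for $\lambda(\nu)=-\ln\nu$. If instead $2\alpha^2F\le\sigma$, add spectral weight until $2\alpha^2F=\sigma$ on a large interval $(0,\Omega)$. By the positivity just proved, this can only increase $E$. The interaction becomes $\frac\sigma2\ln(1+\Omega^2/\nu^2)$, for which $|\lambda''|\le2\sigma/\nu^2$. Dominated convergence as $\Omega\to\infty$ again gives $E\le\sigma E^{\log}$.

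It remains to bound $E^{\log}$, whose weights are

$$R^{\log}_{nm}=-\ln\Big[1-\frac{m(m+1)}{n(n+1)}\Big].$$

On the cell $y\in[m,m+1]$, $x\in[n,n+1]$, the mean of $y^2/x^2$ is $(m^2+m+\frac13)/[n(n+1)]$. By Jensen's inequality, $R^{\log}_{nm}$ is at most the cell mean of $-\ln(1-y^2/x^2)$. With the step function $\theta(x)=\theta_{\lfloor x\rfloor}$ we obtain

$$E^{\log}\le\sum_{p\ge1}\frac1p\iint_{0<y<x}\Big(\frac yx\Big)^{2p}[\theta(x)-\theta(y)]^2\,dx\,dy\le\sum_{p\ge1}\frac{4}{4p^2-1}\int_0^\infty x\,\theta(x)^2dx.$$

In the second step we dropped the cross term, since $[\min(x,y)/\max(x,y)]^{2p}$ is a positive semidefinite kernel of the type met above. The last sum over $p$ equals 2. Hence $E^{\log}\le\sum(2n+1)\theta_n^2$, which completes the proof of (5).

We now turn to the second result. *For $\mu=0$ and every spectrum,*

$$\sqrt{2/3}\;T(1)\le T_c\le T(1).\tag{8}$$

Following Bergmann and Rainer$^{15}$ and Refs. 6, 8 and 9, we sort the interaction by frequency transfer and exploit the monotonicity of the gap. Define

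$$B_k=\theta_k(2S_k-k\theta_k)+\theta_{k-1}(2S_k-k\theta_{k-1}).$$

For any sequence $\delta_k$ one has

$$\sum_{k\ge1}\delta_kB_k=\sum_{n\ge0}\Big\{(\delta_n+\delta_{n+1})(S_{n+1}^2-S_n^2)-[(n+1)\delta_n+n\delta_{n+1}]\theta_n^2\Big\},\tag{9}$$

in which $\delta_0$ cancels. In particular, $Q_z=z\sum(2n+1)\theta_n^2-\sum\lambda_kB_k+2\mu S_N^2$.

Let $\mu=0$, and suppose that (4) produces a nonpositive $S_k$ at temperature $T$. Let $\theta_M$ be the first negative term, and keep only $\theta_0,\dots,\theta_{M-1}$. Summation by parts shows that this truncated vector has

$$Q_1=d_M\theta_MS_M-S_M^2\sum_{k>M}v_k<0.$$

Its gap $\Delta_n=(2n+1)\theta_n$ is nonincreasing. Indeed, $Z_n=d_n/(2n+1)$ lies between $1+\lambda_{n+1}$ and $1+\lambda_n$, so (4) gives

$$Z_n(\Delta_{n-1}-\Delta_n)=v_nS_n-(Z_{n-1}-Z_n)\Delta_{n-1}\ge v_n(S_n-\Delta_{n-1}),$$

and $S_n\ge\Delta_0\ge\Delta_{n-1}$ by induction. It follows that all $B_k\ge0$. Since every $\lambda_k$ grows on cooling, $Q_1$ stays negative at all lower temperatures.

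Put $C=\sqrt{3/2}$. We show that the same vector makes the exact form $Q$ negative at $T/C$, which proves (8). In units of $2\pi T/C$, it suffices that

$$E\le\sum_k[\lambda(k)-\lambda(Ck)]B_k.\tag{10}$$

We expand both sides in the decrements $c_b\ge0$; a related decomposition is used in Ref. 9. For fixed $b$ let $U_k=\sum_{n<k}u_n$, with $u_n=2\theta_n-\theta_{b-1}-\theta_b$. From (7), and by telescoping,

$$E=\sum_bc_b\sum_{j=1}^{b-1}(U_b-U_j)[\lambda(b-j)-\lambda(b+j)],\qquad \sum_k\delta_kB_k=\sum_bc_b\,{\sum_{k\le b}}'\,2U_k\delta_k,$$

where the prime gives half weight to $k=b$. For $n<b$ the sequence $(2n+1)u_n$ is nonnegative and nonincreasing. Hence $U_k\ge U_bH_k/H_b$ for $k\le b$, where $H_k=\sum_{n<k}(2n+1)^{-1}$. With $t_j=H_b-H_j$, inequality (10) therefore follows from

$$\sum_{j=1}^{b-1}t_j[\lambda(b-j)-\lambda(b+j)]\le2{\sum_{k\le b}}'H_k[\lambda(k)-\lambda(Ck)]\qquad(b\ge2).\tag{11}$$

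Now $\lambda(\nu)$ is a convex function of $\nu^2$ that decreases to zero. It is thus a positive superposition of the functions $(p^2-\nu^2)_+$. For these the two sides of (11) are

$$l(p)=\sum_jt_j\big[\min(p,b+j)^2-(b-j)^2\big]_+,\qquad r(p)=2{\sum_{k\le b}}'H_k\big[\min(p,Ck)^2-k^2\big]_+.$$

Writing $t_j=\sum_{n=j}^{b-1}(2n+1)^{-1}$ and exchanging sums gives

$$\sum t_j\le\frac{b-1}2,\qquad\sum jt_j\le\frac{b^2-1}8,\qquad\sum j^2t_j=\frac{b^3-b}{18}.$$

We verify $l\le r$ in three ranges of $p$.

(i) Let $p=b$. Then $l(b)=\sum t_j(2bj-j^2)\le\frac7{36}(b^3-b)$. For $b=2$ one finds directly $l=r=1$. For $b\ge3$ we use $H_k\ge\frac43$ when $k\ge2$, together with $\min(2-2x^2,x^2)\ge x^2(1-x^3)$ on $[0,1]$. This gives

$$r(b)\ge\frac43\sum_{k<b}k^2\Big(1-\frac{k^3}{b^3}\Big)-\frac13\ge\frac{2b^3-3b-3}9\ge\frac7{36}(b^3-b),$$

the last step being equivalent to $b^3\ge5b+12$.

(ii) Let $p<b$. Between consecutive integers $l$ is linear and $r$ is concave in $p^2$, so only integer $p$ need be checked. Both vanish for $p\le1$. Otherwise $l(p)=\sum_{k<p}(H_b-H_{b-k})(p^2-k^2)$ increases when $b$ is lowered to $p$, while $r(p)$ does not change. Case (i) then applies.

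(iii) Let $p>b$. For $p\ge Cb$ we use $H_k\ge\frac32$ when $k\ge3$, and find

$$r(p)={\sum}'H_kk^2\ge\frac{b^3}2+\frac b4-\frac76\ge\frac{b^3-b}2\ge4b\sum jt_j\ge l(p).$$

For $b\le p\le Cb$, $r$ is concave in $p^2$ and $l$ lies below the line $l(b)+\frac12(b-1)(p^2-b^2)$. This line is at most $r$ at $p=b$, by (i). At $p=Cb$ it is at most $(\frac7{36}+\frac14)(b^3-b)\le r(Cb)$. This establishes (11), and with it (8).

We now apply (5) to the fracton spectrum (1). As in Ref. 4, $\mu$ is referred to the frequency $\omega_F$. We therefore put $w=\omega_F/2\pi T$, $w_c=\omega_c/2\pi T$ and $N=\lfloor w\rfloor$, so that

$$\lambda_k=\frac g2\ln\frac{w^2+k^2}{w_c^2+k^2}.$$

Introduce the logarithmic mesh

$$h_n=\frac2{2n+1},\qquad x_k=\sum_{n<k}h_n=\ln(4e^\gamma k)+\epsilon_k,\qquad L=x_N,$$

where $\gamma$ is Euler's constant. The digamma integral gives $\epsilon_k=\int_0^\infty e^{-kt}[t^{-1}-(2\sinh\frac t2)^{-1}]dt$. The bracket lies between $t/24-7t^3/5760$ and $t/24$, whence $1/(32k^2)\le\epsilon_k\le1/(24k^2)$.

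Our third result consists of two criteria. *Let $g\le\frac15$, $\omega_c\le\omega_F/20$ and $T\ge2\omega_c/\pi$. The temperature $T$ is stable if*

$$L\le L_-\equiv\frac\Phi{\sqrt g}+\frac{\Phi^2}4,\qquad \Phi=\frac{1}{1+g/16}\Big[\frac\pi2+\arctan\frac{\mu-g/4}{\sqrt g}\Big].\tag{12}$$

*It is unstable if $w=N\ge50$ and, for some $0<q\le\pi/8$ and $\varphi=qL$,*

$$[(1+g)q^2-g]\frac L2+[(1+g)q^2+g]\frac{\sin2\varphi}{4q}+\frac{g\varphi^2}4+\Big(\mu+\frac g4\Big)\sin^2\varphi+g(0.3q+2.5q^2)<0.\tag{13}$$

For the proof, write $\lambda_k=g(L-x_k)_++\delta_k$ and $\delta_k=\eta_k+\beta_k$. For $k>N$ take $\eta_k=0$ and $\beta_k=\lambda_k$. For $1\le k\le N$ take

$$\eta_k=g\Big[\epsilon_k-\frac12\ln\Big(1+\frac{w_c^2}{k^2}\Big)\Big],\qquad \beta_k=g\Big[\frac12\ln\frac{w^2+k^2}{N^2}-\epsilon_N\Big].$$

Since $w_c\le\frac14$, we have $0\le\eta_k\le g/(24k^2)$. The $\beta_k$ are positive, increase up to $k=N$, and obey $\beta_k\le gw^2/(2k^2)$ for $k\ge N$.

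Let $f(x)$ interpolate the values $f(x_k)=S_k$ linearly, and let $X^2=\sum_{n\ge N}\theta_n^2/h_n$. Substitution in (3) gives the exact identity

$$\frac{Q_z}2=\int_0^L[z+g(L-x)]f'^2dx-\frac g2\sum_{n<N}h_n(S_n^2+S_{n+1}^2)+\frac g4\sum_{n<N}h_n\theta_n^2+\mu S_N^2+zX^2-\frac12\sum_k\delta_kB_k.\tag{14}$$

The second and third terms together equal $-g\int_0^Lf^2dx+\frac g{12}\sum_{n<N}h_n\theta_n^2$.

To obtain (12), take $z=1$ and suppose first that $N\ge5$. We have $B_k\le2S_k^2/k\le2\sum_{n<k}\theta_n^2$ and $\sum_{k>n}k^{-2}\le h_n$. Hence

$$\frac12\sum\eta_kB_k\le\frac g{24}\sum_{n<N}h_n\theta_n^2,$$

which is absorbed by the term with coefficient $g/12$.

For $\frac12\sum\beta_kB_k$ we use (9) with $\beta_0=0$. After summation by parts, the terms $n<N$ contribute at most $\beta_NS_N^2$, and $\beta_N\le\frac g2\ln2.44<0.447g$. The terms $n\ge N$ contribute at most $gw^2\sum_{n\ge N}|\theta_nS_n|/n^2$, where $|S_n|\le|S_N|+X\sqrt{\ln(n/N)}$. Using $\ln(n/N)\le n/(eN)$, both $\sum_{n\ge N}n^{-5}$ and $\sum_{n\ge N}n^{-5}\ln(n/N)$ are at most $\frac14(N-\frac12)^{-4}$. Since $w\le\frac43(N-\frac12)$, the Cauchy–Schwarz inequality bounds this contribution by

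$$\frac{8g}9\big(X|S_N|+X^2\big)\le X^2+\frac{(8g/9)^2}{4(1-8g/9)}S_N^2\le X^2+0.049\,gS_N^2.$$

Altogether,

$$\frac{Q_1}2\ge\int_0^L\big\{[1+g(L-x)]f'^2-gf^2\big\}dx+\Big(\mu-\frac g2\Big)f(L)^2,\qquad f(0)=0.\tag{15}$$

Set $t=L-x$. By Sturm's theory, the right side of (15) is nonnegative provided $L$ does not exceed the first zero of the solution of

$$[(1+gt)\chi']'+g\chi=0,\qquad\chi(0)=1,\qquad\chi'(0)=\mu-g/2.$$

The substitutions $\xi=2\sqrt{(1+gt)/g}$ and $\chi=y/\sqrt\xi$ turn this into $y''+[1+1/(4\xi^2)]y=0$. At $\xi_0=2/\sqrt g$ the initial condition is $y'/y=(\mu-g/4)/\sqrt g$. The phase $\psi$ defined by $\cot\psi=y'/y$ advances at a rate at most $1+g/16$, so the first zero has $\xi-\xi_0\ge\Phi$. Since $t=(\xi^2-\xi_0^2)/4$, this proves (12) for $N\ge5$.

In particular $Q_1\ge0$ at $w=5$ and $\mu=0$, because $x_5<3.58$ while $L_->3.74$ for all $g\le\frac15$. We showed above that at $\mu=0$ a negative $Q_1$ stays negative on cooling. All $w<5$ are therefore stable at $\mu=0$, and a repulsion only increases $Q_1$. This completes the proof of (12).

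To obtain (13), take $z=1+g$, with $S_k=\sin qx_k$ for $k\le N$ and $\theta_n=0$ for $n\ge N$. Then $|\theta_n|\le qh_n$ and $|S_{n+1}^2-S_n^2|\le qh_n$. We compare (14), cell by cell, with

$$\int_0^L\big\{[z+g(L-x)]q^2\cos^2qx-g\sin^2qx\big\}dx+\mu\sin^2\varphi,$$

which equals the first four terms of (13).

By Cauchy–Schwarz, the excess of the first term of (14) on cell $n$ is at most $gq^2\int(x-\bar x)\cos^2qx\,dx\le gq^3h_n^3/12$, where $\bar x$ is the midpoint. The second term is a trapezoidal sum, with excess at most $gq^2h_n^3/6$. Neither excess is positive on the first cell, because $\sin^2qx$ is increasing and convex on $[0,2]$. The third term is at most $\frac14gq^2\sum h_n^3$. As $\sum_{n\ge0}h_n^3=7\zeta(3)<8.42$ and $h_0^3=8$, these corrections total less than $2.2gq^2$.

In the last term of (14), evaluated with (9), the contribution of $n=0$ is $-\delta_1S_1^2/2\le0$. For $w=N$ we have $\beta_k\le gk^2/(2N^2)$ when $k\le N$. The remaining contributions are therefore at most

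$$g(q+q^2)\sum_{n=1}^{N-1}h_n\Big[\frac1{24n^2}+\frac{(n+1)^2}{2N^2}\Big]\le g(q+q^2)\Big[0.035+\frac14+\frac7{12N}\Big]\le0.3\,g(q+q^2).$$

Thus $Q_{1+g}/2$ does not exceed the left side of (13), and (5) completes the proof.

The two criteria meet at weak coupling. Fix $\mu>0$ and let $g\to0$. Then (12) gives $L_-=\pi/\sqrt g+\pi^2/4-1/\mu+O(\sqrt g)$. In (13) take $L=\pi/\sqrt g+c$ and $\varphi=\pi-\sqrt g/\mu$. The left side becomes $g(\pi^2/4-1/\mu-c)+O(g^{3/2})$, uniformly for bounded $c$. The allowed values of $L$ are spaced by $O(1/N)$, which is exponentially small, and $L=\ln(2e^\gamma\omega_F/\pi T)+O(1/N)$. Therefore

$$T_c=\frac{2e^\gamma}{\pi}\,\omega_F\exp\Big(-\frac\pi{\sqrt g}-\frac{\pi^2}4+\frac1{\mu^*}\Big)\big[1+O(\sqrt g)\big],\tag{16}$$

uniformly for all $\omega_c$ not exceeding the leading expression on the right.

The form $g^{-1/2}$ of the exponent is that of Refs. 12 and 13. Equation (16) adds the exact prefactor in the presence of repulsion, with a proven error term. The law contains $g$ but not $\lambda$, and the repulsion changes only the prefactor. By contrast, Kresin's formula as used in Ref. 4 tends to $\frac18\omega_F\sqrt{g/(1+2\mu^*)}$ as $\omega_c\to0$. Its error on fracton spectra is thus unbounded.

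Finally, we insert the AlPdMn parameters of Ref. 4: $\omega_F=19000$ K, $\omega_c=0.4$ K, $\mu^*=0.816$ and $1.26\le\lambda\le1.79$. Only substitution in (12) and (13) is needed.

For $\lambda=1.26$ we have $g=0.11701$ and $L_->9.765$, whereas $L<9.763$ for $T\ge1.24$ K. At $N=6700$, where $T=0.451$ K and $L=10.7734$, choose $q=0.25$. The five terms of (13) are then

$$-0.2542-0.1459+0.2122+0.1588+0.0271<0.$$

For $\lambda=1.79$ we have $g=0.16623$ and $L_->8.178$, whereas $L<8.169$ for $T\ge6.1$ K. At $N=1590$, where $T=1.902$ K and $L=9.3350$, choose $q=0.28$. The five terms are

$$-0.3491-0.2002+0.2839+0.2175+0.0465<0.$$

All these temperatures exceed $2\omega_c/\pi$. Hence $0.45\ {\rm K}\le T_c\le1.24$ K at the weaker coupling, and $1.9\ {\rm K}\le T_c\le6.1$ K at the stronger one. The earlier values, 0.23 K and 17.2 K, are both excluded.

Intermediate couplings are covered as well. $L_-$ decreases with $g$. The left side of (13) is affine in $g$ and positive at $g=0$, so once negative it remains negative as $g$ grows. Over the whole fitted range, therefore,

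$$0.45\ {\rm K}\ \le\ T_c\ \le\ 6.1\ {\rm K}.\tag{17}$$

These are statements about the isotropic linearized Eliashberg equations. We have not shown that the constant in (8) is optimal, or that the instability sets in at a single temperature when $\mu^*>0$. We have also adopted the fit of Ref. 4 without testing it. Its $\omega_F$ is large enough for vertex corrections to matter, and Mn moments may break pairs. Equation (17) does remove one source of doubt: if AlPdMn remains normal below 0.45 K, the cause lies in the fracton model or in physics omitted from it, and not in the formula used for $T_c$.

## References

1. D. Shechtman, I. Blech, D. Gratias and J. W. Cahn, Phys. Rev. Lett. **53**, 1951 (1984).
2. K. Kamiya *et al.*, Nat. Commun. **9**, 154 (2018); Y. Tokumoto *et al.*, Nat. Commun. **15**, 1529 (2024).
3. S. Alexander and R. Orbach, J. Phys. (Paris) Lett. **43**, L-625 (1982).
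4. K. Moulopoulos and F. Cyrot-Lackmann, "Fracton Superconductivity in Quasicrystals — A Theoretical Possibility Suggested by Experiment", arXiv preprint (June 1995).
5. V. Z. Kresin, Phys. Lett. A **122**, 434 (1987).
6. M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, arXiv:2409.00533, 2409.00532 and 2409.02121.
7. A. Elezaby and A. Abanov, arXiv:2512.20009.
8. O. Kondratev, Zenodo preprint, record 22848039 (2026), as described in Ref. 9.
9. D. Rens, arXiv:2611.20496.
10. L. Liang and W. Li, arXiv:2612.36524; see also J. E. Moussa and M. L. Cohen, arXiv:cond-mat/0607832.
11. H. Wang, S. Raghu and G. Torroba, arXiv:1612.01971; A. Abanov and A. V. Chubukov, arXiv:2004.13220.
12. D. T. Son, Phys. Rev. D **59**, 094019 (1999). For a recent appearance of the same interaction see A. Kleger and R. Boyack, arXiv:2611.15851.
13. M. A. Metlitski, D. F. Mross, S. Sachdev and T. Senthil, Phys. Rev. B **91**, 115111 (2015).
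14. W. E. Brown, J. T. Liu and H.-c. Ren, Phys. Rev. D **61**, 114012 (2000); Q. Wang and D. H. Rischke, Phys. Rev. D **65**, 054005 (2002); see also A. V. Chubukov and J. Schmalian, arXiv:cond-mat/0507562.
15. G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973).
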